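# A short proof of the Gorbachev–Tikhonov bound in Wiener's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbachev and Tikhonov proved that Wiener's constant for a ball in $\mathbb T^n$ is at most $2^{(0.401\ldots+o(1))n}$. Their proof rests on the Kabatiansky–Levenshtein bound for spherical codes. We give a short, self-contained proof with the smaller exponent $\frac12\log_2(2e/\pi)=0.3955\ldots$. The auxiliary function is an inverse Laplace transform built from a polynomial $P$ satisfying $|P(iy)|^2=1+y^2+\dots+y^{2N}$.

## 1. Introduction

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, let $B^n$ be the closed unit ball, and write $\hat h(\xi)=\int_{\mathbb R^n}h(v)e^{-2\pi i\xi\cdot v}\,dv$. For an origin-symmetric convex body $D\subset(-\frac12,\frac12)^n$, *Wiener's constant* $W_n(D)$ is the least constant such that

$$\int_{\mathbb T^n}|f|^2\le \frac{W_n(D)}{|D|}\int_D|f|^2$$

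for every $f\in L^1(\mathbb T^n)$ whose Fourier coefficients $\hat f_\nu$ are all nonnegative.

### Known results

Following work of Wiener and Shapiro [10], Hlawka [7] proved $W_n(D)\le2^n$. The main theorem of Gorbachev and Tikhonov [6] is the exponential improvement

$$W_n(\delta B^n)\le 2^{(0.401\ldots+o(1))n},\qquad 0<\delta<\tfrac12. \tag{1}$$

They reduce (1) to finding a good auxiliary function for the Delsarte, or Cohn–Elkies, linear program. The reduction is easy, and the difficulty lies in producing the function. There are two known sources.

* The one used in [6] is the Kabatiansky–Levenshtein bound [8], transferred from the sphere to $\mathbb R^n$ by Cohn and Zhao [4]. It requires the positive definiteness of Gegenbauer polynomials, a Christoffel–Darboux construction, asymptotics of extreme zeros, and an optimization over an angle.

* In 2026, OpenAI [9, Chapter 1] determined the exact exponential rate of the linear program, confirming a conjecture in [1]. Together with the reduction in [6], this improves $0.401\ldots$ to $0.3955\ldots$, the best exponent I know of. That construction perturbs the Mellin transform of a Gaussian. Its signs are established by gamma-function and saddle-point estimates in several ranges of the radius. Chapter 2 of [9] recovers the same packing exponent from a representation-theoretic hierarchy of bounds for spherical codes.

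### What is new

We give a new, self-contained proof of the following theorem, which contains (1).

**Theorem 1.** *As $n\to\infty$,*

$$\sup_{0<\delta<1/2}W_n(\delta B^n)\le\Bigl(\frac{2e}{\pi}+o(1)\Bigr)^{n/2}=2^{(0.3955\ldots+o(1))n}.$$

It follows from an explicit construction.

**Proposition 2.** *Let $\tau>2/\pi$. For all sufficiently large $n$ there is a real continuous function $h\in L^1(\mathbb R^n)$ such that*

$$\hat h\ge0,\qquad \hat h(0)=1,\qquad h\le h(0)=3,\qquad h(v)\le0\ \text{ for }\ \pi|v|^2\ge\tau n/2.$$

The exponent is due to [9]. The contribution here is the construction and its verification in Sections 3–5, which to my knowledge are new. Apart from Fourier and Laplace inversion, they use one application of the maximum principle, one Taylor expansion and one residue. They need no spherical codes, orthogonal polynomials, special-function asymptotics or numerical optimization. No result from the cited papers is used in the proof.

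### The idea

Put $m=n/2$, and encode a radial function $h$ by

$$L(p)=\int_{\mathbb R^n} h(v)e^{-\pi p|v|^2}\,dv.$$

This is a Laplace transform in the variable $x=\pi|v|^2$. It is classical that the Fourier transform acts by $L(p)\mapsto p^{-m}L(1/p)$.

The Gaussian corresponds to the fixed point $(1+p)^{-m}$, and its mass lies near $x=m$. We use instead the fixed point $P(p)^{-m/N}$, where $P$ is a palindromic polynomial of degree $N$. This moves the critical location to $x=mP'(0)/N\approx 2m/\pi$. A rational factor with two poles then gives the required signs.

The general plan comes from [9]: prescribe a transform on which the Fourier transform acts simply, and read off the signs from contour integrals. Our polynomial is a variant of Butterworth's filter polynomial [2], whose squared modulus on the imaginary axis is $1+y^{2N}$. The proof of Lemma 5(i) is the standard saddle-point argument for convolution powers, as in Daniels [5].

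## 2. Proposition 2 implies Theorem 1

This section is the argument of [10, 7, 6], included for completeness.

**Lemma 3.** *Let $h\in L^1(\mathbb R^n)$ be real, with $h\le M\mathbf 1_D$, $\hat h\ge0$ on $\mathbb Z^n$, and $\hat h(0)>0$. Then $W_n(D)\le M|D|/\hat h(0)$.*

*Proof.* If $f$ is smooth and periodic with $\hat f_\nu\ge0$, then

$$\hat h(0)\sum_\nu\hat f_\nu^{\,2}\le\sum_{\mu,\nu}\hat f_\mu\hat f_\nu\,\hat h(\nu-\mu)=\int_{\mathbb R^n}|f|^2h\le M\int_D|f|^2. \tag{2}$$

By Parseval's identity, this is the desired inequality.

For general $f$ we may assume $\int_D|f|^2<\infty$. Let $\varphi$ be a smooth probability density supported in $B^n$ with $\hat\varphi\ge0$, such as the convolution square of an even bump. Put $\varphi_\varepsilon=\varepsilon^{-n}\varphi(\cdot/\varepsilon)$. Then $f*\varphi_\varepsilon$ is smooth and has nonnegative coefficients.

Fix $r>0$ with $2rB^n\subset D$. For $\varepsilon<r$, apply (2) with $(\varphi_r,rB^n)$ in place of $(h,D)$, and then Jensen's inequality:

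$$\sum_\nu\hat f_\nu^{\,2}\hat\varphi(\varepsilon\nu)^2\le\|\varphi_r\|_\infty\int_{rB^n}|f*\varphi_\varepsilon|^2\le\|\varphi_r\|_\infty\int_D|f|^2.$$

By Fatou's lemma, $f\in L^2(\mathbb T^n)$. Hence $f*\varphi_\varepsilon\to f$ in $L^2(\mathbb T^n)$, and the desired inequality passes to the limit. ∎

Now fix $\tau>2/\pi$, put $m=n/2$, and define $R>0$ by $\pi R^2=\tau m$. Take $h$ from Proposition 2. Apply Lemma 3 with $D=\delta B^n$ to the function $h(Rv/\delta)$, whose integral is $(\delta/R)^n$. This gives

$$W_n(\delta B^n)\le3\,|RB^n|=\frac{3(\tau m)^m}{\Gamma(m+1)}\le3(e\tau)^{n/2},$$

since $\Gamma(m+1)\ge\int_m^\infty m^me^{-x}\,dx=(m/e)^m$. The bound holds for all $\delta$ once $n$ is large in terms of $\tau$. As $\tau>2/\pi$ is arbitrary, Theorem 1 follows.

It remains to prove Proposition 2.

## 3. The polynomial

Given $\tau>2/\pi$, fix $N\ge 1$ so large that $\cot\frac{\pi}{2N+2}<\tau N$. Define

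$$P(z)=\prod_{j=1}^N(z+\omega_j),\qquad \omega_j=-i\,e^{\pi ij/(N+1)}.$$

The $\omega_j$ have modulus $1$ and positive real part, and $\bar\omega_j=\omega_{N+1-j}$. Hence $P$ has real coefficients, and

$$P(0)=1,\qquad z^NP(1/z)=P(z),\qquad P'(0)=\sum_{j=1}^N\sin\frac{\pi j}{N+1}=\cot\frac{\pi}{2N+2}. \tag{3}$$

The numbers $-\omega_j^2$ are the $(N+1)$-st roots of unity other than $1$. So for real $y$,

$$|P(iy)|^2=P(iy)P(-iy)=\prod_{j=1}^N(y^2+\omega_j^2)=1+y^2+\dots+y^{2N}. \tag{4}$$

Thus $|P|$ grows along the imaginary axis. The next lemma extends this growth to every vertical line in a half-plane.

**Lemma 4.** *For all sufficiently small $a>0$, the polynomial $P$ has no zero in $\operatorname{Re}z\ge-2a$, and*

$$\bigl|P\bigl(\sigma+i(1+\sigma)t\bigr)\bigr|\ge P(\sigma)\,(1+t^2)^{1/4}\qquad(\sigma\ge-2a,\ t\in\mathbb R). \tag{5}$$

*Moreover, $P'/P$ is nonincreasing on $[-2a,\infty)$.*

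*Proof.* Take $2a<\min_j\operatorname{Re}\omega_j$, which gives the first claim. Put $F(z)=P(z)^2/(1+z)$. For (5), it suffices to show that $|F(\sigma+iy)|$ is nondecreasing in $y\ge0$ for each $\sigma\ge-2a$.

First let $\sigma=-2a$. Write $u=y^2$, $\rho=(1-2a)^2$ and $|P(-2a+iy)|^2=Q(u)$. Here $Q$ is a polynomial of degree $N$ whose coefficients depend continuously on $a$. We have $|F|^2=Q(u)^2/(\rho+u)$, and its derivative in $u$ has the sign of

$$2(\rho+u)Q'(u)-Q(u).$$

By (4), at $a=0$ this polynomial of degree $N$ equals

$$\sum_{j=0}^{N-1}(4j+1)u^j+(2N-1)u^N.$$

All its coefficients are positive, and they remain positive for small $a$. This settles the case $\sigma=-2a$.

Now consider

$$\partial_y\log|F(\sigma+iy)|=-\operatorname{Im}\frac{F'}{F}(\sigma+iy)$$

on the quadrant $\sigma\ge-2a$, $y\ge0$. This function is harmonic. It is nonnegative on the left edge, vanishes on the bottom edge, and tends to $0$ at infinity. By the maximum principle it is nonnegative throughout, which proves (5).

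Finally, by (5) the harmonic function $\log|P(\sigma+iy)|$ has a minimum in $y$ at $y=0$. Therefore

$$(\log P)''(\sigma)=-\partial_y^2\log|P(\sigma+iy)|\Big|_{y=0}\le0.\qquad ∎$$

Fix $a\in(0,\frac14)$ so small that Lemma 4 holds and $P'(-2a)/P(-2a)<\tau N$. This is possible by (3). From now on $N$ and $a$ are fixed, and $n$ is large.

## 4. Two sign inequalities

Put

$$m=\frac n2,\qquad k=\frac mN,\qquad T=k\,\frac{P'(-2a)}{P(-2a)}<\tau m,$$

and define

$$K(z)=P(z)^{-k},\qquad S(z)=\frac a{z+a}+\frac1{1+az}.$$

For $K$ we take the branch on $\operatorname{Re}z\ge-2a$ that is positive on the real axis. By (3) and direct substitution, for $p>0$,

$$K(1/p)=p^mK(p),\qquad S(1/p)=2-S(p),\qquad K(0)=1,\qquad S(0)=2. \tag{6}$$

Since $K(z)=O(|z|^{-m})$ and $m>1$, the inverse Laplace transform

$$b(x)=\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma}e^{xz}K(z)\,dz \tag{7}$$

is real, continuous, and independent of $\sigma\ge-2a$. Letting $\sigma\to\infty$ shows that $b(x)=0$ for $x\le0$. Taking $\sigma=-2a$ shows that $b(x)=O(e^{-2ax})$. Thus $b$ is integrable, and by Fourier inversion its Laplace transform on $\operatorname{Re}z\ge0$ is $K$.

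The function $S$ is the Laplace transform of the positive function $ae^{-ax}+a^{-1}e^{-x/a}$. So the continuous integrable function

$$c(x)=\int_0^xb(x-y)\bigl(ae^{-ay}+a^{-1}e^{-y/a}\bigr)\,dy \tag{8}$$

has Laplace transform $SK$, and

$$c(x)=\frac1{2\pi i}\int_{\operatorname{Re}z=0}e^{xz}S(z)K(z)\,dz. \tag{9}$$

**Lemma 5.** *For all sufficiently large $n$:*

(i) *$b(x)>0$ for $0<x\le T$;*

(ii) *$c(x)>3|b(x)|$ for $x\ge T$.*

*Proof.* For a given $x>0$, write $E(z)=e^{xz}K(z)$. Then $E'/E=x-kP'/P$, and (5) gives

$$\bigl|E\bigl(\sigma+i(1+\sigma)t\bigr)\bigr|\le E(\sigma)\,(1+t^2)^{-k/4}\qquad(\sigma\ge-2a,\ t\in\mathbb R). \tag{10}$$

All constants below depend only on $N$ and $a$. In particular they are independent of $x$, $\sigma$ and $k$.

**(i)** Since $kP'/P$ equals $T$ at $-2a$ and tends to $0$ at $+\infty$, there is $\sigma\ge-2a$ with

$$x=k\frac{P'(\sigma)}{P(\sigma)}=k\sum_j\frac1{\sigma+\omega_j}.$$

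Using this $\sigma$ in (7), we get

$$b(x)=\frac{(1+\sigma)E(\sigma)}{2\pi}\int_{\mathbb R}\operatorname{Re}\Phi(t)\,dt,\qquad \Phi(t)=\frac{E(\sigma+i(1+\sigma)t)}{E(\sigma)}.$$

The numbers $\gamma_j=(1+\sigma)/(\sigma+\omega_j)$ are bounded uniformly in $\sigma\ge-2a$. For $|t|\le k^{-2/5}$ and large $k$, Taylor's formula therefore gives

$$\Phi(t)=\exp\Bigl(k\sum_j\bigl[i\gamma_jt-\log(1+i\gamma_jt)\bigr]\Bigr)=\exp\bigl(-kVt^2+O(k^{-1/5})\bigr),$$

where $V=\frac12\sum_j\gamma_j^2$. By conjugate symmetry $V$ is real, and $|V|\le C$ for a constant $C$.

So for large $k$ we have $\operatorname{Re}\Phi(t)\ge\frac12e^{-Ckt^2}$ on this range. The range contains $|t|\le k^{-1/2}$, so it contributes at least $e^{-C}k^{-1/2}$ to the integral.

By (10), the remaining range contributes in absolute value at most

$$\int_{|t|>k^{-2/5}}(1+t^2)^{-k/4}\,dt\le\pi\,(1+k^{-4/5})^{1-k/4}=O\bigl(e^{-k^{1/5}/8}\bigr).$$

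This is $o(k^{-1/2})$, so $b(x)>0$.

**(ii)** Since $x\ge T$ and $P'/P$ is nonincreasing, $E$ is nondecreasing on $[-2a,\infty)$. In particular $E(-2a)\le E(-a)$. By (10),

$$\frac1{2\pi}\int_{\operatorname{Re}z=-2a}|E(z)|\,|dz|\le\varepsilon_kE(-a),\qquad \varepsilon_k=\frac1{2\pi}\int_{\mathbb R}(1+t^2)^{-k/4}\,dt.$$

Note that $\varepsilon_k\to0$. Taking $\sigma=-2a$ in (7) gives $|b(x)|\le\varepsilon_kE(-a)$.

Next, move the contour in (9) to $\operatorname{Re}z=-2a$. We cross only the pole at $-a$, with residue $aE(-a)$. On the new line, $|S|\le1+(1-2a^2)^{-1}\le3$. Hence $c(x)\ge(a-3\varepsilon_k)E(-a)$, and for large $k$,

$$c(x)-3|b(x)|\ge(a-6\varepsilon_k)E(-a)>0.\qquad ∎$$

By (i) and (8), both $b$ and $c$ are positive on $(0,T]$. Together with (ii), this gives

$$b+c>0\ \text{ on }(0,\infty),\qquad 3b-c<0\ \text{ on }[T,\infty). \tag{11}$$

## 5. Proof of Proposition 2

For $v\in\mathbb R^n\setminus\{0\}$ and $x=\pi|v|^2$, define

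$$h(v)=\Gamma(m)\,\frac{3b(x)-c(x)}{x^{m-1}},\qquad g(v)=\Gamma(m)\,\frac{b(x)+c(x)}{x^{m-1}}.$$

By (11), $g>0$, and $h(v)<0$ whenever $\pi|v|^2\ge\tau m$.

The map $v\mapsto\pi|v|^2$ sends Lebesgue measure to $x^{m-1}dx/\Gamma(m)$. Hence $h$ and $g$ are integrable, and for $p\ge0$,

$$\int h(v)e^{-\pi p|v|^2}dv=(3-S(p))K(p),\qquad \int g(v)e^{-\pi p|v|^2}dv=(1+S(p))K(p). \tag{12}$$

For $p>0$, the Fourier transform of $e^{-\pi p|\xi|^2}$ is $p^{-m}e^{-\pi|v|^2/p}$. So (12) and (6) give

$$\int\hat h(\xi)e^{-\pi p|\xi|^2}d\xi=p^{-m}\bigl(3-S(1/p)\bigr)K(1/p)=(1+S(p))K(p).$$

Thus $\hat h$ and $g$ have the same integral against every centred Gaussian. Both are radial and continuous away from $0$. By uniqueness of the Laplace transform, $\hat h=g$ away from $0$.

Taking $p=0$ in (12) gives

$$\hat h(0)=\int h=1,\qquad \int\hat h=\int g=3.$$

In particular, $\hat h$ is nonnegative and integrable. By Fourier inversion, $h$ extends continuously to the origin, and $h\le h(0)=3$.

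This proves Proposition 2, and with it Theorem 1 and (1). ∎

**Remark.** The Cohn–Elkies bound [3], in the form proved in [4], says the following. If $h$ is continuous, integrable and positive definite, with $\hat h(0)>0$ and $h(v)\le0$ for $|v|\ge R$, then sphere packings in $\mathbb R^n$ have density at most $2^{-n}|RB^n|\,h(0)/\hat h(0)$. Sections 3–5 therefore also give a short proof of the packing bound $(e/(2\pi)+o(1))^{n/2}$ of [9].

## Appendix. The cube

This appendix is not needed for Theorem 1. The other upper bound in [6] is

$$W_n([-\delta,\delta]^n)\le2^n(1-\theta(\delta))^n.$$

Here $\theta\colon(0,\frac12)\to[0,1)$ is continuous, is $O(\delta^2)$, and vanishes exactly when $1/\delta$ is an integer. The proof in [6] relies on the solution of the periodic Turán problem. A function $\theta$ with these properties can be obtained directly.

Let $q=\lfloor1/\delta\rfloor\ge2$ and $\beta=1-q\delta$, so that $0\le\beta<\min(\delta,\frac13)$. Put

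$$w(x)=(\delta-|x|)_+-q^{-2}(\beta-|x|)_+.$$

Then $0\le w\le w(0)=\delta-\beta/q^2$ and $\hat w(0)=\delta^2-\beta^2/q^2>0$. For a nonzero integer $\nu$,

$$(\pi\nu)^2\hat w(\nu)=\sin^2(\pi\nu\delta)-q^{-2}\sin^2(q\pi\nu\delta)\ge0,$$

because $|\sin qt|\le q|\sin t|$. Lemma 3 applied to $w(v_1)\cdots w(v_n)$ gives

$$W_n([-\delta,\delta]^n)\le\Bigl(\frac{2\delta\,w(0)}{\hat w(0)}\Bigr)^n=2^n(1-\theta(\delta))^n,\qquad \theta(\delta)=\frac{\beta(\delta-\beta)}{1-2\beta}.$$

We have $0\le\theta(\delta)\le\frac34\delta^2$ and $\theta(1/q)=0$. On each interval $(\frac1{q+1},\frac1q)$, the function $\theta$ is positive and continuous, and it tends to $0$ at both ends. So it has all the stated properties.

The same tensor-product step applies to any real continuous positive definite function on $\mathbb T$ supported in $[-\delta,\delta]$ with positive mean. Optimizing over these functions gives the particular $\theta$ used in [6], which is at least as large as ours.
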